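\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\div}{\mathrm{div}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Divisors of exact limit linear series]
{Divisors of exact limit linear series: a short proof of the
Esteves--Osserman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a curve with two smooth components and one node, an exact limit linear
series of dimension $r$ determines a subscheme of a fiber of the Abel map.
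Esteves and Osserman proved that this subscheme is a connected,
Cohen--Macaulay, flat degeneration of $\IP^r$, and found its Hilbert
polynomial. We give a short and elementary proof of their theorem. We bound
the Hilbert function of the subscheme from below using a torus action, and
from above using $r+2$ linear forms. The theorem follows from the fact that
the two bounds are equal.
\end{abstract}

\maketitle

\section{Introduction}

The divisors of an $r$-dimensional linear series on a smooth curve form a
projective space $\IP^r$ inside a fiber of the Abel map. When the curve breaks
into two components, linear series give way to the limit linear series of
Eisenbud and Harris \cite{EH}, and one would like to know what takes the place
of this $\IP^r$. Esteves and Osserman \cite{EO} gave an answer using the limit
linear series of \cite{Os}. They attached a reduced scheme of divisors
$\IP(\g)$ to each exact limit linear series $\g$, and proved that it is a
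connected, Cohen--Macaulay, flat degeneration of $\IP^r$.

Their proof works one component at a time. Each component of $\IP(\g)$ is
identified with a determinantal variety, whose Hilbert polynomial is found by
inclusion--exclusion. The components are then glued inductively, and each is
shown to lie in a flat limit of the diagonal of $\IP^r\times\IP^r$.

Our purpose is to prove the full statement, Theorem~\ref{main} below, by one
dimension count in the bihomogeneous coordinate ring $R$ of $\IP(\g)$. In
Lemma~\ref{lem:lower} we exhibit $\binom{s+t+r}{r}$ independent monomials of
bidegree $(s,t)$ in $R$. In Lemma~\ref{lem:upper} we find $r+1$ generators for
$R$ as a module over a polynomial ring in $r+2$ variables. There are just
enough monomials to rule out any relation among the generators. This gives at
once the Hilbert polynomial, the Cohen--Macaulay property and the equations of
$\IP(\g)$, and the degeneration can be read off from the equations. Beyond
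basic facts on graded and Cohen--Macaulay rings, the only result we quote is
the criterion for flatness by constancy of the Hilbert polynomial.

We close by comparing with other work. Brion \cite{Br} and Cartwright and
Sturmfels \cite[Theorem~2.1 and Corollary~2.6]{CS} showed that degenerations
of the diagonal are reduced and Cohen--Macaulay; see also
\cite[Theorem~2.3]{CHSW}. This offers a second route to the theorem, once
$\IP(\g)$ has been identified with the support of such a degeneration.
However, that route moves the difficulty into the quoted result, which is
proved in \cite{CS} by means of multigraded generic initial ideals and a
shelling. Li \cite{Li} extended the analysis of the individual components to
products of any number of projective spaces. Recently De Le\'on, Esteves and
Vital \cite{DEV} computed the Hilbert polynomials of the closely related
linked projective spaces, by inclusion--exclusion over strata and polymatroid
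tilings. These works treat much more general situations than ours, but the
proof below needs none of their machinery. Its individual ingredients do have
precedents, which we list in Remark~\ref{rem:credit}.

\section{Exact limit linear series}

We work over an algebraically closed field $k$ of any characteristic. Let $X$
be a projective curve with two smooth components $Y$ and $Z$, which cross
transversally at their only common point $P$.

Let $\L$ be a line bundle on $X$ having degree $d$ on $Y$ and degree $0$ on
$Z$. Write $\L^i$ for the line bundle that restricts to $\L|_Y(-iP)$ and
$\L|_Z(iP)$, and put
$$
\Gamma_Y:=\Gamma(Y,\L|_Y),\qquad \Gamma_Z:=\Gamma(Z,\L|_Z(dP)).
$$
For $0\le i\le d$, restriction to the two components makes $\Gamma(X,\L^i)$ a
subspace of $\Gamma_Y\oplus\Gamma_Z$, and we write its elements as pairs
$(u,v)$. In this notation, the natural maps
$\varphi^i\colon\L^i\to\L^{i+1}$ and $\varphi_i\colon\L^{i+1}\to\L^i$ act on
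sections as the two projections:
$$
\varphi^i(u,v)=(0,v),\qquad \varphi_i(u,v)=(u,0).
$$
We regard $\Gamma_Y$ and $\Gamma_Z$ as subspaces of their direct sum. The
definitions of \cite[\S2]{EO} then read as follows.

\begin{defn}
A \emph{limit linear series} $\g=(\L,V_0,\dots,V_d)$ of degree $d$ and
dimension $r$ is given by $\L$ as above and $(r+1)$-dimensional subspaces
$V_i\subseteq\Gamma(X,\L^i)$ satisfying
$$
\varphi^i(V_i)\subseteq V_{i+1}\cap\Gamma_Z
\quad\text{and}\quad
\varphi_i(V_{i+1})\subseteq V_i\cap\Gamma_Y
\qquad(0\le i<d).
$$
It is \emph{exact} if all these inclusions are equalities.
\end{defn}

We need the normal form of \cite[Lemma~2.3]{EO}, which comes from
\cite[Lemma~A.12]{Os}. Here is a direct proof.

\begin{lemma}\label{lem:coords}
Let $\g$ be exact. There are integers $0\le w_0\le\dots\le w_r\le d$,
independent vectors $e_0,\dots,e_r\in\Gamma_Y$ and independent vectors
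$f_0,\dots,f_r\in\Gamma_Z$ such that each $V_i$ consists of the pairs
$(\sum x_je_j,\sum y_jf_j)$ with
\begin{equation}\label{eq:Vi}
x_j=0\ \text{ if } w_j<i,\qquad
x_j=y_j\ \text{ if } w_j=i,\qquad
y_j=0\ \text{ if } w_j>i.
\end{equation}
\end{lemma}

\begin{proof}
Let $E_i\subseteq\Gamma_Y$ and $F_i\subseteq\Gamma_Z$ be the projections of
$V_i$, and put $E_{d+1}=0$ and $F_{-1}=0$. Then
$$
V_i\cap\Gamma_Y=E_{i+1}\quad\text{and}\quad V_i\cap\Gamma_Z=F_{i-1}
\qquad(0\le i\le d).
$$
Indeed, $V_d\cap\Gamma_Y$ and $V_0\cap\Gamma_Z$ vanish because
$\L^d|_Y(-P)$ and $\L^0|_Z(-P)$ have degree $-1$, and the other equalities
express exactness. Thus the $E_i$ decrease, the $F_i$ increase,
$E_0\cong V_0$, and the projections induce isomorphisms
$$
E_i/E_{i+1}\ \cong\ V_i/(E_{i+1}\oplus F_{i-1})\ \cong\ F_i/F_{i-1}.
$$
For $i=0,\dots,d$ in turn, lift a basis of the middle space to $V_i$. Call the
lifts $(e_0,f_0),(e_1,f_1),\dots$, and let $w_j$ be the value of $i$ at which
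$(e_j,f_j)$ was chosen. By the isomorphisms, the $e_j$ with $w_j\ge i$ form a
basis of $E_i$, and the $f_j$ with $w_j\le i$ form a basis of $F_i$. In
particular, there are $\dim E_0=r+1$ lifts. Finally, $V_i$ is spanned by
$F_{i-1}$, the $(e_j,f_j)$ with $w_j=i$, and $E_{i+1}$, which gives
\eqref{eq:Vi}.
\end{proof}

\section{Abel maps}\label{sec:abel}

We recall the setting of \cite[\S3]{EO}. A point of the symmetric product
$S^d(X)$ can be written $D_Y+D_Z$, with $D_Y$ an effective divisor on $Y$ and
$D_Z$ one on $Z$. The Abel map $A_d$ sends it to the line bundle glued from
$\O_Y(D_Y)$ and $\O_Z(D_Z)$, taken up to the twists $\L\mapsto\L^i$. Its
fibers are closed in $S^d(X)$.

The maps $X\to Y$ and $X\to Z$ that contract the other component to $P$ induce
a closed embedding\footnote{To check this, take affine neighborhoods $Y'$ and
$Z'$ of $P$ in $Y$ and $Z$. The ring of $Y'\cup Z'$ is
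$k\oplus\m_Y\oplus\m_Z$, where $\m_Y$ and $\m_Z$ are the ideals of $P$ in $Y'$
and $Z'$. Choose a basis consisting of $1$ and elements of $\m_Y$ and $\m_Z$.
The ring of $S^d(Y'\cup Z')$ is spanned by the orbit sums of $d$-fold tensors
of basis elements. As $\m_Y\m_Z=0$, each orbit sum is the product of one from
$S^d(Y')$ and one from $S^d(Z')$.}
$$
\rho\colon S^d(X)\lra S^d(Y)\times S^d(Z).
$$
The target contains the product of complete linear systems
$\IP(\Gamma_Y)\times\IP(\Gamma_Z)$. If $\sigma=(u,v)$ is a section of $\L^i$
with $u\ne0$ and $v\ne0$, then the cycle
$$
D_\sigma:=\div(\sigma|_Y)+\div(\sigma|_Z)
$$
belongs to $A_d^{-1}(\L)$, and
\begin{equation}\label{eq:rho}
\rho(D_\sigma)=\bigl(\div(\sigma|_Y)+iP,\ \div(\sigma|_Z)+(d-i)P\bigr)
=([u],[v]).
\end{equation}

As in \cite{EO}, the \emph{bivariate Hilbert polynomial} of a closed subscheme
$W$ of $\IP(\Gamma_Y)\times\IP(\Gamma_Z)$ is the polynomial equal to
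$\dim\Gamma(W,\O_W(s,t))$ for $s,t\gg0$. In terms of $S^d(X)$, the bundles
$\O(1,0)$ and $\O(0,1)$ come from the divisors of cycles containing a fixed
point of $Y-P$ and of $Z-P$, respectively.

\section{The divisors of an exact limit linear series}

\begin{defn}
For an exact limit linear series $\g$, let $\IP(\g)$ be the reduced closed
subscheme of $A_d^{-1}(\L)$ supported on the closure of
$$
\{D_\sigma \mid \sigma=(u,v)\in V_i \text{ for some } i,\ u\ne0,\ v\ne0\}.
$$
\end{defn}

The following is \cite[Theorem~4.3]{EO}.

\begin{thm}[Esteves--Osserman]\label{main}
Let $\g$ be an exact limit linear series of degree $d$ and dimension $r$ on
$X$. The reduced scheme $\IP(\g)$ is connected and Cohen--Macaulay of pure
dimension $r$. Its bivariate Hilbert polynomial is $\binom{s+t+r}{r}$, and it
is a flat degeneration of $\IP^r$.
\end{thm}

Fix coordinates as in Lemma~\ref{lem:coords}. By \eqref{eq:rho}, the embedding
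$\rho$ identifies $\IP(\g)$ with the closure in $\IP^r\times\IP^r$ of the set
of points $([x],[y])$, where $x$ and $y$ are nonzero vectors satisfying
\eqref{eq:Vi} for some $i$. Let
$$
S:=k[x_0,\dots,x_r,y_0,\dots,y_r],
$$
and let $R=\bigoplus R_{s,t}$ be the quotient of $S$ by the ideal generated by
all bihomogeneous polynomials vanishing on $\IP(\g)$. We estimate the size of
$R$ in two lemmas, first from below and then from above.

\begin{lemma}\label{lem:lower}
For all $s,t\ge0$ we have $\dim R_{s,t}\ge\binom{s+t+r}{r}$.
\end{lemma}

\begin{proof}
We show that the $\binom{s+t+r}{r}$ monomials
$$
y_{j_1}\cdots y_{j_t}\,x_{j_{t+1}}\cdots x_{j_{s+t}},
\qquad 0\le j_1\le\dots\le j_{s+t}\le r,
$$
are independent in $R$. Let $\tau\in(k^*)^{r+1}$ act by multiplying both $x_j$
and $y_j$ by $\tau_j$. This preserves the conditions \eqref{eq:Vi}, so the
torus acts on $R$. Our monomials transform by the distinct characters
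$\tau_{j_1}\cdots\tau_{j_{s+t}}$, so it suffices to see that each of them is
nonzero in $R$.

Given one, choose $c\in\{0,\dots,r\}$ with
$j_1,\dots,j_t\le c\le j_{t+1},\dots,j_{s+t}$. Set $x_j=1$ when $w_j\ge w_c$,
set $y_j=1$ when $w_j\le w_c$, and set all other coordinates equal to $0$.
Then $x_c=y_c=1$, and \eqref{eq:Vi} holds for $i=w_c$. This is a point of
$\IP(\g)$ at which the monomial does not vanish.
\end{proof}

For the upper bound, let $I\subseteq S$ be the ideal generated by the quadrics
\begin{equation}\label{eq:quadrics}
x_ay_b-\epsilon_{a,b}\,x_by_a\quad(0\le a<b\le r),
\qquad
\epsilon_{a,b}:=\begin{cases}1&\text{if }w_a=w_b,\\0&\text{if }w_a<w_b.\end{cases}
\end{equation}
These vanish on every $V_i$, by \eqref{eq:Vi}. Indeed, if $w_a<w_b$, then
$w_a<i$ or $w_b>i$, so $x_ay_b=0$. If $w_a=w_b$, then the vectors $(x_a,x_b)$
and $(y_a,y_b)$ are equal or one of them is zero. Hence $R$ is a quotient of
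$S/I$. Now consider the $r+2$ independent linear forms
\begin{equation}\label{eq:forms}
y_0,\quad y_1-x_0,\quad y_2-x_1,\quad\dots,\quad y_r-x_{r-1},\quad x_r,
\end{equation}
and let $T\subseteq S$ be the polynomial ring they generate.

\begin{lemma}\label{lem:upper}
The $T$-module $S/I$ is generated by $1,x_0,\dots,x_{r-1}$.
\end{lemma}

\begin{proof}
By the graded Nakayama lemma, it suffices to show that these elements span the
quotient of $S/I$ by the forms \eqref{eq:forms}. In that quotient we have
$x_r=0$ and $y_j=x_{j-1}$, where $x_{-1}:=0$. So it is generated as an algebra
by $x_0,\dots,x_{r-1}$, and \eqref{eq:quadrics} with $b=c+1$ becomes
$$
x_ax_c=\epsilon_{a,c+1}\,x_{a-1}x_{c+1}\qquad(0\le a\le c\le r-1).
$$
Applying this repeatedly moves the two indices apart until a factor $x_{-1}$
or $x_r$ appears. Thus every product $x_ax_c$ is zero.
\end{proof}

It remains to compare the two bounds.

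\begin{proof}[Proof of Theorem \ref{main}]
Lemma~\ref{lem:upper} gives surjections of $T$-modules, graded by total
degree,
\begin{equation}\label{eq:surj}
T\oplus T(-1)^{\oplus r}\lra S/I\lra R.
\end{equation}
In degree $n\ge 0$, the module on the left has dimension
$$
\binom{n+r+1}{r+1}+r\binom{n+r}{r+1}=(n+1)\binom{n+r}{r}.
$$
The one on the right is the direct sum of the $n+1$ spaces $R_{s,t}$ with
$s+t=n$, each of dimension at least $\binom{n+r}{r}$ by
Lemma~\ref{lem:lower}. Therefore both maps in \eqref{eq:surj} are
isomorphisms, and $\dim R_{s,t}=\binom{s+t+r}{r}$ for all $s,t\ge0$. This
gives the Hilbert polynomial.

Since $R$ is finite and free over the polynomial ring $T$, it is
Cohen--Macaulay of pure dimension $r+2$. Each localization $R[1/(x_ay_b)]$ is
the ring of Laurent polynomials in $x_a$ and $y_b$ over the coordinate ring of
the chart $x_ay_b\ne0$ of $\IP(\g)$. So $\IP(\g)$ is Cohen--Macaulay of pure
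dimension $r$.

Next, let $z$ be the coordinate on $\IA^1$, and define
$W\subseteq\IP^r\times\IP^r\times\IA^1$ by
\begin{equation}\label{eq:family}
x_ay_b=z^{w_b-w_a}\,x_by_a\qquad(0\le a<b\le r).
\end{equation}
The fiber over $z=0$ is cut out by $I$. As $S/I=R$, it equals $\IP(\g)$ as a
scheme. Over $z\ne0$, the substitution $y_j=z^{w_j}y_j'$ turns
\eqref{eq:family} into the equations $x_ay'_b=x_by'_a$ of the diagonal
$\IP^r$. Hence all fibers of $W\to\IA^1$ have Hilbert polynomial
$\binom{2n+r}{r}$ in the Segre embedding. A closed subscheme of a projective
space over an integral Noetherian base is flat if all its fibers have the same
Hilbert polynomial \cite[Theorem~III.9.9]{Ha}. Thus $W$ is a flat degeneration
of $\IP^r$ to $\IP(\g)$.

Finally, we check connectedness. Let $C_i$ be the closure of the set of points
of $\IP(\g)$ coming from $V_i$. It is irreducible if $w_0\le i\le w_r$, and
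empty otherwise, so we are done if $w_0=w_r$. If $w_0<w_r$, we claim that
every nonempty $C_i$ contains $([e_r],[f_0])$. For $w_0\le i<w_r$, the space
$V_i$ contains $(e_r,0)$ and some vector $(u,f_0)$. So $C_i$ contains
$([e_r+\lambda u],[f_0])$ for general $\lambda\in k$, and hence also for
$\lambda=0$. The case $w_0<i\le w_r$ is symmetric. Thus
$\IP(\g)=\bigcup_i C_i$ is connected.
\end{proof}

\begin{rmk}
The proof also shows that the quadrics \eqref{eq:quadrics} generate the ideal
of $\IP(\g)$, and that the ring $R$ is itself Cohen--Macaulay, in agreement
with the results of \cite{CS}. We never had to check that $I$ is radical, or
that all its zeros in $\IP^r\times\IP^r$ lie on $\IP(\g)$. Both facts come out
of the count.
\end{rmk}

\section{An example and further discussion}

The two bounds are easy to see in a small case, which also shows that the
singularities of $\IP(\g)$ can be worse than complete intersections.

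\begin{ex}
Let $Y$ and $Z$ be rational, let $d=r=2$, and take $V_i=\Gamma(X,\L^i)$. This
series is exact, with $(w_0,w_1,w_2)=(0,1,2)$ and
$$
I=(x_0y_1,\ x_0y_2,\ x_1y_2).
$$
So $\IP(\g)$ consists of two planes and a copy of $\IP^1\times\IP^1$. In
bidegree $(1,1)$, the monomials of Lemma~\ref{lem:lower} are the six products
$x_ay_b$ that are not among the generators of $I$. The substitution of
Lemma~\ref{lem:upper} turns the three generators into $x_0^2$, $x_0x_1$ and
$x_1^2$. On the chart $x_2=y_0=1$, the regular sequence $y_1-x_0,\ y_2-x_1$
therefore has quotient $k[x_0,x_1]/(x_0,x_1)^2$, whose socle has dimension
$2$. Thus $\IP(\g)$ is not Gorenstein at the common point of its three
components.
\end{ex}

We end by recording where the ingredients of the proof come from.

\begin{rmk}\label{rem:credit}
Up to the choice of exponents, the family \eqref{eq:family} is the one used in
\cite[Lemma~4.6]{EO}, where it is defined as a closure. The chain of subspaces
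$V_i\subseteq E_0\oplus F_d$ in the proof of Lemma~\ref{lem:coords} is
essentially a hinge in the sense of Neretin \cite{Ne}; a related description
of exact limit linear series by chains of torus orbits appears in \cite{ENR}.
The monomials of Lemma~\ref{lem:lower} are the usual standard monomials for
the $2\times2$ minors of a generic matrix, that is, the monomials outside the
chain ideal of \cite[\S3]{CS}. The forms \eqref{eq:forms} give the classical
specialization of a generic matrix to a band matrix whose maximal minors
generate a power of the maximal ideal; see \cite{BV}. Proving freeness by a
dimension count is a version of the familiar test for the Cohen--Macaulay
property that compares length with multiplicity. Our contribution is to apply
these devices directly to the coordinate ring of the whole of $\IP(\g)$, where
they replace both the analysis of the components and the general theory of
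degenerations of the diagonal.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Br}
M.~Brion, \emph{Group completions via Hilbert schemes}, J. Algebraic Geom.
\textbf{12} (2003), 605--626.

\bibitem{BV}
W.~Bruns and U.~Vetter, \emph{Determinantal rings}, Lecture Notes in Math.,
vol.~1327, Springer, 1988.

\bibitem{CHSW}
D.~Cartwright, M.~H\"abich, B.~Sturmfels, and A.~Werner, \emph{Mustafin
varieties}, Selecta Math. (N.S.) \textbf{17} (2011), 757--793.

\bibitem{CS}
D.~Cartwright and B.~Sturmfels, \emph{The Hilbert scheme of the diagonal in a
product of projective spaces}, Int. Math. Res. Not. (2010), no.~9, 1741--1771.

\bibitem{DEV}
F.~De Le\'on, E.~Esteves, and E.~Vital, \emph{On the Hilbert polynomial of the
linked projective space}, preprint, 2026, arXiv:2609.37634.

\bibitem{EH}
D.~Eisenbud and J.~Harris, \emph{Limit linear series: basic theory}, Invent.
Math. \textbf{85} (1986), 337--371.

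\bibitem{ENR}
E.~Esteves, A.~Nigro, and P.~Rizzo, \emph{Continuous linear series}, preprint,
2025, arXiv:2510.11623.

\bibitem{EO}
E.~Esteves and B.~Osserman, \emph{Abel maps and limit linear series}, Rend.
Circ. Mat. Palermo \textbf{62} (2013), 79--95. Numbering as in
arXiv:1102.3191.

\bibitem{Ha}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Math., vol.~52,
Springer, 1977.

\bibitem{Li}
B.~Li, \emph{Images of rational maps of projective spaces}, Int. Math. Res.
Not. (2018), no.~13, 4190--4228.

\bibitem{Ne}
Yu.~A. Neretin, \emph{Geometry of $\mathrm{GL}_n(\mathbb C)$ on infinity:
complete collineations, projective compactifications, and universal boundary},
2000, arXiv:math/0012206.

\bibitem{Os}
B.~Osserman, \emph{A limit linear series moduli scheme}, Ann. Inst. Fourier
(Grenoble) \textbf{56} (2006), 1165--1205.

\end{thebibliography}

\end{document}
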